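\documentclass{article}
\usepackage{mathrsfs,amsmath,amssymb}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\PP{{\bf P}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\Zhat{{\widehat\Z}}
\def\Qbar{{\overline\Q}}
\def\Qab{\Q^{\rm ab}}
\def\OO{{\cal O}}
\def\XX{{\mathscr X}_9}
\def\sll{\mathfrak{sl}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\sect#1{\par\vspace*{2ex}{\bf #1}}
\newenvironment{stmt}[1]{\par\medskip{\bf #1}\itshape}{\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{The adelic Galois image of an elliptic curve}
\centerline{that is surjective mod~$3$ but not mod~$9$}
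\end{Large}
\vspace*{2ex}

\begin{quote}
\begin{small}
{\bf Abstract.} Elkies parametrized the elliptic curves over~$\Q$ whose
$3$-adic Galois representation is surjective mod~$3$ but not mod~$9$.
We determine the full adelic image of every such curve, unconditionally.
The $l$-adic representation is surjective for all $l\geq5$, so Serre's
uniformity question has a positive answer for this family. The adelic
index is~$54$, except for $j=-2^2 3^7 5^3 439^3$, when it is~$216$.
The main step is a formal immersion argument on the fiber product of
Elkies' modular curve with a Cartan modular curve. The quotients of
rank zero that it requires come from toric periods on the definite
quaternion algebra of discriminant~$3$.
\end{small}
\end{quote}

\sect{0.~Introduction.}
For an elliptic curve $E/\Q$ with discriminant~$\Delta$ and invariant~$j$,
let $\Gamma\subset\GL_2(\Zhat)$ be the image of $\Gal(\Qbar/\Q)$ acting on
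the torsion points, and let $\Gamma_l\subset\GL_2(\Z_l)$ be the image of
the $l$-adic representation~$\rho_l$. By a lemma of Serre
\cite[IV, 3.4]{Se1}, surjectivity of $\rho_l$ can be tested mod~$l$ once
$l\geq5$. Elkies~\cite{El} found the curves for which this test fails at
$l=3$. Call $E$ an {\em Elkies curve}\/ if $\rho_3$ is surjective mod~$3$
but not mod~$9$; such a curve has no complex multiplication. His theorem
(see also \cite[Lemma~6.5]{Zy1}) says that these are the curves with
$j=f(x)$ for some $x\in\PP^1(\Q)$ other than $\pm1$, where\footnote{The
formula is printed in \cite{El} with a leading minus sign. The sign used
here is the one that agrees with the table of values in \cite[\S4]{El}.}
$$
f(x)=\frac{3^7(x^2-1)^3(x^6+3x^5+6x^4+x^3-3x^2+12x+16)^3(2x^3+3x^2-3x-5)}
{(x^3-3x-1)^9}.
$$
The image mod~$9$ is then conjugate to a fixed group $G'$ of order~$144$
and index~$27$. This group contains the scalars, so its elements
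congruent to $1$ mod~$3$ are all scalar. Its modular curve $\XX$ has
genus~$0$ and $j$-map~$f$.

That theorem describes $\Gamma$ mod~$9$. We describe all of~$\Gamma$.
Let $\sgn$ be the sign character of $\GL_2(\F_2)\cong S_3$, let
$\chi_\Delta$ be the character of $\Zhat^*$ attached to $\Q(\sqrt\Delta)$,
and put $j_0=f(-3/2)=-2^2 3^7 5^3 439^3$.

\begin{stmt}{Theorem.}
Let $E$ be an Elkies curve. Then, in a suitable basis:
\begin{itemize}
\item[\rm(a)] $\Gamma_l=\GL_2(\Z_l)$ for every prime $l\geq5$.
\item[\rm(b)] $\Gamma_3$ is the full preimage of~$G'$. If $j\neq j_0$ then
$\Gamma_2=\GL_2(\Z_2)$. If $j=j_0$ then $\Gamma_2$ is the full preimage,
of index~$4$, of the normalizer of a nonsplit Cartan subgroup mod~$4$.
\item[\rm(c)] $\Gamma=\{g\in\prod_l\Gamma_l:\ \sgn(g\bmod2)=\chi_\Delta(\det g)\}$.
Its index in $\GL_2(\Zhat)$ is $54$ if $j\neq j_0$, and $216$ if $j=j_0$.
\end{itemize}
\end{stmt}

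Serre's uniformity question \cite[\S4.3]{Se2} is open because normalizers
of nonsplit Cartan subgroups have not been excluded, and the general
descriptions of adelic images in \cite{Zy2,DHNS} assume a strong form of
a positive answer. Lemos \cite{Le1,Le2} answered the question for curves
with a rational isogeny, or with image in the normalizer of a split
Cartan subgroup at some prime. The adelic indices in the first of these
families are found in~\cite{FGMR}. For Elkies curves the following was
known. The $3$-adic image is determined in~\cite{RSZ}. Daniels and
Gonz\'alez-Jim\'enez~\cite{DG} found that the representation mod~$4$ can
fail to be surjective. Mayle and Rouse~\cite{MR}, in a computation with
modular curves of level at most~$70$, found the rational points of the
relevant curve of level~$36$, and they list $j_0$ with its index~$216$.
Thus (b) is essentially known, though we include a proof by hand.
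Moon-Black~\cite{MB} used reduction at~$3$ to exclude the nonsplit Cartan
case for $l\equiv1\bmod3$. Our main contribution is to exclude it for all
$l\equiv2\bmod3$, $l\geq5$. For these primes there is no local
obstruction, because the fiber product of $\XX$ and $X_{\rm ns}^+(l)$ has
rational points with $j=0$.

Section~1 reduces the problem to normalizers of Cartan subgroups. We then
show that such an image forces $j\in\Z$. For this we use Mazur's formal
immersion method~\cite{Ma}, together with the idea of Darmon and
Merel~\cite{DM} that an auxiliary level structure can supply a quotient
of rank zero. Their auxiliary structure is an isogeny, while ours leads
to a supercuspidal representation of conductor~$27$. Moreover our cusps
are irrational, so an eigenform might vanish at one cusp modulo a prime
without vanishing at the others. In section~2 we therefore choose
representations of the finite groups $\GL_2(\Z/n\Z)$ to suit the cusp and
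the prime. In section~3 we realize each such choice by a newform with
nonzero central $L$-value, using Waldspurger's theorem. (Toric periods
were used to construct formal immersions by Parent~\cite{Pa}.) Section~4
proves that $j$ is integral, section~5 treats the seven integral values
found by Elkies, and section~6 assembles the adelic image.

\sect{1.~Elkies curves over $\Q_3$.}
From now on $E$ is an Elkies curve. Let $v$ be the $3$-adic valuation,
with $v(3)=1$. We claim that
\begin{equation}\label{vj}
v(j)\geq7,\qquad 3\nmid v(j).
\end{equation}
Both cubics in $f$ are congruent to $\pm(x-1)^3$ mod~$3$. If $x$ does not
reduce to $1$ in $\PP^1(\F_3)$, then after homogenizing both are units,
and $v(j)\in7+3\Z_{\geq0}$. If $x\equiv1\bmod3$, both cubics are
$-3$ mod~$9$, the factor $x^2-1$ is divisible by~$3$, and the sextic is
divisible by~$9$, since its value and derivative at $1$ are $36$
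and~$54$. Then $v(j)\in8+3\Z_{\geq0}$. This proves~(\ref{vj}).

Write $E$ as $Y^2=X^3+aX+b$, and put $D=b^2/4+a^3/27=-\Delta/1728$. Then
$b^2/4=D(1-j/1728)$, so $D$ has a square root in $-(b/2)(1+81\Z_3)$. For
this root, $-b/2+\sqrt D$ is $b$ times a cube in~$\Q_3$. With Cardano's
formula we obtain
\begin{equation}\label{cardano}
\Delta\in-3\,\Q_3^{*2},\qquad \Delta\in2b^2\,\Q_3^{*3},\qquad
\Q_3(E[2])=\Q_3(\sqrt{-3},\,b^{1/3}).
\end{equation}
Since $j\Delta$ is a cube, it follows that $v(\Delta)$ is prime to~$6$, as
in~\cite{MB}. Hence $3\nmid v(b)$. As $2$ is not a cube mod~$9$,
\begin{equation}\label{indep}
\hbox{$b$ and $\Delta$ are independent in $\Q_3^*/\Q_3^{*3}$.}
\end{equation}

Let $L$ be the least extension of $\Q_3^{\rm ur}$ over which $E$ has good
reduction, and let $\Phi=\Gal(L/\Q_3^{\rm ur})$. By \cite[\S2]{ST} and
\cite[\S5.6]{Se2}, the group $\Phi$ embeds in the dicyclic group of
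order~$12$. It is the image of inertia under $\rho_l$ for each $l\neq3$,
and it acts faithfully on $E[4]$ and on $E[l]$ for $l\geq5$. Since $12$
divides $|\Phi|\,v(\Delta)$, it is the whole dicyclic group. In
particular $-1\in\Gamma_l$ for $l\neq3$, the representation mod~$l$ is
irreducible for $l\geq5$, and the representation mod~$2$ is surjective.

Let $\theta\in\Phi$ have order~$3$. We claim that
\begin{equation}\label{frob}
1-\theta\in\Gamma_l\qquad(l\neq3).
\end{equation}
A Frobenius element at~$3$ normalizes $\langle\theta\rangle$. After
multiplying it by an element of~$\Phi$, we may assume that its image $F$
commutes with~$\theta$, so that $F\in\Q_l[\theta]$. The traces of $F$ and
$F\theta$ are rational integers \cite[Theorem~3]{ST}, and $\det F=3$.
Hence $F$ is an integer of norm~$3$ in $\Q[\theta]\cong\Q(\sqrt{-3})$.
So $F=\pm\theta^r(1-\theta)$ for some~$r$, which proves~(\ref{frob}).

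Throughout, $M$ denotes either $4$ or a prime $l\geq5$. We say that $E$ is
{\em of Cartan type mod~$M$}\/ if its image mod~$M$ lies in the normalizer
$H$ of a Cartan subgroup of $\GL_2(\Z/M\Z)$. When $M=4$ we require the
Cartan subgroup to be nonsplit, so that $|H|=24$. This property depends
only on~$j$, because $-1\in H$.

\begin{stmt}{Lemma 1.}
If $l\geq5$ and $\rho_l$ is not surjective, then $E$ is of Cartan type
mod~$l$, and the Cartan subgroup is the centralizer of~$\theta$. If
$\rho_2$ is not surjective, then $E$ is of Cartan type mod~$4$. The group
$\Gamma_3$ is the full preimage of~$G'$.
\end{stmt}

{\em Proof.}
In the first case the image mod~$l$ is proper and irreducible, with
surjective determinant, so its order is prime to~$l$. The identities
$(1-\theta)^2=-3\theta$ and $(1-\theta)^3=-3(1+2\theta)$ show that
$1-\theta$ has order~$6$ in $\PGL_2(\F_l)$. So the projective image is not
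$A_4$, $S_4$ or~$A_5$. By Dickson's classification \cite[\S2]{Se2} the
image normalizes a Cartan subgroup. That subgroup contains $\theta$,
whose order is odd, and is therefore its centralizer.

For $l=2$ we use the criterion of~\cite{DD}. If $\rho_2$ is surjective
mod~$2$ and $\Delta$ is not $-1$ or $\pm2$ times a square, then $\rho_2$
fails to be surjective exactly when $E$ is of Cartan type mod~$4$, and
this happens exactly when
\begin{equation}\label{dd}
j=-4t^3(t+8)\quad\hbox{for some }t\in\Q.
\end{equation}
The hypothesis on $\Delta$ holds because $v(\Delta)$ is odd.

Finally, take a model $Y^2=X^3+a_2X^2+a_4X$ with good reduction over~$L$.
Then $a_4$ is a unit and $v(a_2^2-3a_4)=v(j)/3>1$, so $v(a_2)=1/2$. In the
formal group, $[3](z)$ is an odd power series. Modulo~$3$ it is a series
in $z^3$ whose first coefficient is the Hasse invariant~$a_2$. Its Newton
polygon therefore has vertices $(1,1)$, $(3,1/2)$, $(9,0)$. So there is a
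point of order~$3$ with $v(z)=1/12$, and dividing it twice by~$3$ gives a
point of order~$27$ with $v(z)=1/(12\cdot81)$. Hence $81$ divides the
order of $\Gamma_3$ mod~$27$.

The matrices $X$ with $1+9X\in\Gamma_3$ mod~$27$ thus form a submodule of
$M_2(\F_3)=\F_3\oplus\sll(\F_3)$ of order at least~$9$. It must contain
the irreducible summand $\sll(\F_3)$. It also contains the scalars, as we
see by cubing an element congruent to $4$ mod~$9$. Repeated cubing now
gives $\Gamma_3\supset1+9M_2(\Z_3)$. \hfill$\square$

\sect{2.~The representations $\tau$ and $\sigma$.}
Let $q$ be a prime not dividing $|\GL_2(\Z/9M\Z)|$, and let
$k=\overline\F_q$. We fix a place of $\Qbar\subset\C$ above~$q$. Reduction
at this place identifies the irreducible representations of
$\GL_2(\Z/9M\Z)$ over~$\C$ with those over~$k$, and we use the same letter
for both.

Put $u=\mat1101$. For $n\mid9M$ and a primitive $n$th root of unity
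$\xi\in k$, let
$$
e_\xi=\frac1n\sum_{r\bmod n}\xi^{-r}u^r\ \in\ k[\GL_2(\Z/n\Z)]
$$
be the projector onto the $\xi$-eigenspace of~$u$. Let $U$ be a subgroup
of $\GL_2(\Z/n\Z)$. We call an irreducible representation $W$ of
$\PGL_2(\Z/n\Z)$ over~$k$ {\em adapted to $(U,\xi)$}\/ if
$$
\dim e_\xi W=1\quad\hbox{and}\quad e_\xi W^U\neq0.
$$

At the prime~$3$ a single representation serves for all choices. Let $I$
be the group of matrices $\mat ab{3c}d\in\GL_2(\Z_3)$ with
$a\equiv d\bmod3$, which has index~$8$. Let $\chi$ be its character
$\zeta_3^{(b+c)/a}$, where $\zeta_3$ is a primitive cube root of unity.
Let $\tau$ be the induced representation. It consists of the functions
$\varphi$ on $\GL_2(\Z_3)$ with $\varphi(hg)=\chi(h)\varphi(g)$ for
$h\in I$, and it factors through $\PGL_2(\Z/9\Z)$.

\begin{stmt}{Lemma 2.}
The representation $\tau$ is irreducible. It is adapted to $(U,\xi)$ for
every conjugate $U$ of~$G'$ and every primitive ninth root of unity~$\xi$.
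\end{stmt}

{\em Proof.}
The eight cosets of $I$ decompose $\tau$ into eight lines, which are
permuted transitively. The matrices $1+3X$ act on them by the distinct
characters $\zeta_3^{\tr(XX')}$, where $X'$ runs over the eight nonzero
nilpotent matrices mod~$3$. So $\tau$ is irreducible.

Next, $\chi$ is trivial on the elements $h=\mat ab{3c}d$ of $I$ that
reduce into~$U$. We may assume $a\equiv d\equiv1\bmod3$. If $3\mid b$,
then $h$ is scalar mod~$9$. Otherwise $h^3$ is scalar mod~$9$, and
Cayley--Hamilton gives
$$
0\equiv(\tr h)^2-\det h\equiv3(1+bc)\pmod9.
$$
Then $bc\equiv-1$ and $b+c\equiv0\bmod3$, as required. Since $U$ is
surjective mod~$3$, the rule $\varphi_0(hg)=\chi(h)$, for $h\in I$ and
$g\in U$, defines a $U$-fixed vector. All its values are cube roots of
unity.

Two cosets of $I$ are upper triangular mod~$3$, and $u^3$ acts trivially
on their lines. The other six are $Iw_su^r$, with $w_s=\mat01s0$,
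$s=\pm1$, and $r=0,1,2$. We have $\chi(w_su^3w_s^{-1})=\zeta_3^s$. Hence
each primitive ninth root of unity $\xi$ is a simple eigenvalue of~$u$.
If $\xi^3=\zeta_3^s$, then
$$
3\,(e_\xi\varphi_0)(w_s)=\sum_{r=0}^2\xi^{-r}\varphi_0(w_su^r)
=\varphi_0(w_s)\,(1+\nu+\nu^m),
$$
where $\nu$ is a primitive ninth root of unity and $m\in\{2,5,8\}$. The
last factor is $1+\nu+\nu^2$, or $1+\nu^5+\nu^{10}$, or
$\nu^{-1}(1+\nu+\nu^2)$. None of these vanishes in~$k$, since
$\nu^3\neq1$. \hfill$\square$

\medskip
At the level $M$ the choice depends on $q$ and~$\xi$, and we need one more
property. Let $B$ be the quaternion algebra over~$\Q$ generated by
$i$ and $\Pi$ with
$$
i^2=-1,\qquad \Pi^2=-3,\qquad i\Pi=-\Pi i.
$$
It is ramified exactly at $3$ and~$\infty$. Put $\omega=(-1+\Pi)/2$. Then
$\OO=\Z[\omega]\oplus\Z[\omega]i$ is a maximal order of class number one,
and $\OO^*=\langle i,\omega\rangle$ has order~$12$. For each $l\neq3$ we
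identify $\OO\otimes\Z_l$ with $M_2(\Z_l)$. This makes $\omega$ an element,
and $T=(\Z[i]/M\Z[i])^*$ a subgroup, of $\GL_2(\Z/M\Z)$.

\begin{stmt}{Lemma 3.}
Let $H\subset\GL_2(\Z/M\Z)$ be a Cartan normalizer as in section~1, and let
$\xi\in k$ be a primitive $M$th root of unity. There is a representation
$\sigma$ adapted to $(H,\xi)$ which, over~$\C$, has a vector fixed by $T$
but not by~$\omega$.
\end{stmt}

{\em Proof.}
Write $G=\GL_2(\Z/M\Z)$. Suppose first that $M=4$. Then $H$ is conjugate
to $H_0=\langle(\Z[\omega]/4)^*,i\rangle$, whose four cosets are
represented by $1+2yi$ with $y\in\Z[\omega]/2=\F_4$. The kernel of
reduction mod~$2$ acts on the labels $y$ by translations, and $\omega$
permutes the nonzero labels cyclically. So $G$ acts doubly transitively,
and we let $\sigma$ be the irreducible summand of dimension~$3$ in the
permutation representation. The element $u^2$ is a nontrivial
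translation, because $\F_4$ has no nonzero nilpotents. Thus $u$ is a
$4$-cycle, and $\sigma$ is adapted to $(H,\xi)$. The group
$T=\langle i,1+2i\rangle$ preserves $\{0,1\}$ and $\omega$ does not, which
gives the required vector.

Now let $M=l\geq5$. Since $l\nmid|H|$, the element $e_\xi[H]$ of $k[G/H]$
is supported on exactly $l$ cosets. Decompose $k[G/H]$ into irreducibles.
In some summand~$\sigma$, the component of $[H]$ is an $H$-fixed vector
not killed by~$e_\xi$. Then $\dim\sigma>1$, and the character table of
$\PGL_2(\F_l)$ gives $\dim e_\xi\sigma=1$. So $\sigma$ is adapted.

We can arrange that $\sigma$ is not the Steinberg representation, by which
we mean the functions of sum zero on $\PP^1(\F_l)$. In the nonsplit case
this representation has no $H$-fixed vector. In the split case $G/H$ is
the set of unordered pairs $\{y,y'\}$ in $\PP^1(\F_l)$, and the Steinberg
representation occurs once, as the functions $h(y)+h(y')$. For a nonzero
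$\xi$-eigenfunction of this form, $h(\infty)=0$ and $h$ is proportional
to a character on~$\F_l$. Such an eigenfunction vanishes on no pair,
because $-1$ is not an $l$th root of unity in~$k$. So it cannot be
$e_\xi[H]$, and some other summand contributes.

By the character table, every irreducible representation of
$\PGL_2(\F_l)$ of dimension greater than~$1$, other than the Steinberg
representation, has a nonzero vector fixed by any given Cartan subgroup.
This applies to $\sigma$ and~$T$. It remains to show that $T$ and $\omega$
generate~$G$, for then a $T$-fixed vector cannot be fixed by~$\omega$.

The group they generate is irreducible, since $i$ and $\omega$ generate
the ring $M_2(\F_l)$. Its determinant is surjective. So if it is proper,
it either normalizes a Cartan subgroup or has projective image $A_4$,
$S_4$ or~$A_5$. Modulo scalars, $T$ is cyclic of even order $l\pm1\geq4$,
and $\omega$ has order~$3$. In the first case both would lie in the Cartan
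subgroup and would commute, which is false. In the second case the image
would be~$S_4$, with $i$ the square of a $4$-cycle. But
$i\omega i^{-1}=\omega^{-1}$, and no double transposition in $S_4$ inverts
a $3$-cycle. \hfill$\square$

\sect{3.~Newforms with nonzero central value.}
Let $K(N)$ denote the kernel of $\GL_2(\Zhat)\to\GL_2(\Z/N\Z)$.

\begin{stmt}{Proposition 4.}
Let $\sigma$ be an irreducible complex representation of $\PGL_2(\Z/M\Z)$
with a vector fixed by $T$ but not by~$\omega$. Then there is a newform
$h$ of weight~$2$ and trivial character with $L(h,1)\neq0$, whose
automorphic representation $\pi$ satisfies
$\tau\otimes\sigma\subset\pi_{\rm fin}^{K(9M)}$.
\end{stmt}

We use the following three results.
\begin{itemize}
\item[(i)] Extend $\chi$ to $\Q_3^*I$, trivially on the center. Its
compact induction to $\GL_2(\Q_3)$ is a sum of two irreducible
supercuspidal representations of conductor~$27$, the ``simple
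supercuspidals'' attached to~$\chi$ \cite{KnL}.
\item[(ii)] The Jacquet--Langlands correspondence \cite{JL} matches the
irreducible automorphic representations of $B^*/\Q^*$ that are trivial
at~$\infty$ and are not characters with the newforms of weight~$2$ and
trivial character that are square-integrable at~$3$. It preserves the
components at primes $l\neq3$. At~$3$ it commutes with twisting, and
conductor~$27$ corresponds to being trivial on $U^2$ but not on~$U^1$,
where $U^n=1+\Pi^n\OO_3$ \cite[Ch.~13]{BH}.
\item[(iii)] If a vector in such a representation of $B^*/\Q^*$ has nonzero
period over the torus $\Q(i)^*/\Q^*$, then the corresponding newform
satisfies $L(h,1)L(h\otimes\chi_{-4},1)\neq0$
\cite[Th\'eor\`eme~2]{Wa}.
\end{itemize}

{\em Proof.}
We first locate $\tau$ on the quaternionic side. Identify $U^1/U^2$ with
$\F_9=\F_3[i]$ by $1+z\Pi\mapsto z$. Its nontrivial characters are
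$\lambda_y(z)=\zeta_3^{\tr(yz)}$ for $y\in\F_9^*$. We have
$\OO_3^*=\Z_3[i]^*U^1$, and $\OO_3^*/\Z_3^*U^2$ is the semidirect product
of $\F_9$ with a cyclic group of order~$4$, acting as multiplication by
$\{\pm1,\pm i\}$. The characters $\lambda_y$ thus form two free orbits,
$$
y\in\{\pm1,\pm i\}\qquad\hbox{and}\qquad y\in\{\pm1\pm i\}.
$$
Both are stable under~$\Pi$, which acts by $z\mapsto\bar z$. Each orbit
gives one irreducible representation of $\OO_3^*/\Z_3^*U^2$, of
dimension~$4$. It extends to $B_3^*/\Q_3^*$ in two ways, which differ by
an unramified twist. By~(ii), the supercuspidal representations of
$\PGL_2(\Q_3)$ of conductor~$27$ fall into two classes under unramified
twisting, one for each orbit. Since $\omega\equiv1-\Pi\bmod\Pi^2$, we have
$\lambda_y(\omega)\neq1$ throughout the second orbit. So the
representations of $B_3^*$ in the second class have no vector fixed
by~$\omega$.

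As the class number is one, automorphic forms on $B^*/\Q^*$ that are
trivial at~$\infty$ are the same as locally constant functions on
$\OO^*\backslash\widehat\OO^*/\Zhat^*$. Consider the transfer to~$B$ of
the newform of weight~$2$ on $\Gamma_0(27)$. Evaluation at~$1$, on the
vectors that are unramified away from~$3$, is a nonzero $\OO^*$-invariant
functional on its component at~$3$. That component is therefore in the
first class. The representations of $\PGL_2(\Q_3)$ in this class do not
contain~$\tau$. Otherwise, since $\tau^{G'}\neq0$, the newform of
level~$27$ would give a nonzero holomorphic differential on~$\XX$, which
has genus~$0$. But by (i) some supercuspidal representation of
conductor~$27$ does contain~$\tau$. We conclude that {\em the
representations of $\PGL_2(\Q_3)$ in the second class contain~$\tau$}.

Now give $\sigma$ an invariant inner product, and let $w_0$ be fixed by
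$T$ but not by~$\omega$. There is an eigenvector $w$ of $\sigma(\omega)$,
with eigenvalue $\mu\neq1$, such that $\langle w,w_0\rangle\neq0$. Choose
$\lambda=\lambda_{\pm(1+i)}$ with $\lambda(\omega)=\mu^{-1}$. Define a
function $\alpha$ on $\OO_3^*$ by $\alpha(tz)=\lambda(z)$ for
$t\in\Z_3[i]^*$ and $z\in U^1$. This is well defined because
$\Z_3[i]^*\cap U^1\subset U^2$. For $g\in\widehat\OO^*$ put
$$
\psi(g)=\alpha(g_3)\,\langle\sigma(g\bmod M)w,w_0\rangle,\qquad
\phi(g)=\sum_{\gamma\in\OO^*}\psi(\gamma g).
$$
The function $\psi$ is left invariant under $\Zhat[i]^*$, and $\phi$ is an
automorphic form. It is nonzero, because
$$
\phi(1)=4\sum_{r=0}^2\lambda(\omega)^r\mu^r\langle w,w_0\rangle
=12\,\langle w,w_0\rangle.
$$
Integrating over $\widehat\OO^*$, we find
$\int\phi\bar\psi=\frac1{12}\int|\phi|^2>0$. By the left invariance
of~$\psi$, there is then a $g\in\widehat\OO^*$ with
$$
\int_{\Zhat[i]^*}\phi(tg)\,dt\neq0.
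$$
Since $\Q(i)$ has class number one, this integral is the toric period of
the right translate of $\phi$ by~$g$, up to a nonzero constant.

Write $\phi$ as a finite sum of components in irreducible automorphic
representations. One component $\phi'$ has a translate with nonzero
period. Like~$\phi$, it transforms by $\lambda$ under~$U^1$, generates a
copy of $\sigma$ under $\OO_l^*$ for the prime $l\mid M$, and is fixed by
$\OO_l^*$ for $l\nmid3M$. So the representation it generates has a
component at~$3$ in the second class, and in particular is not a
character. Its transfer $\pi$ contains $\tau\otimes\sigma$ in its
$K(9M)$-fixed vectors, and (iii) gives $L(h,1)\neq0$. \hfill$\square$

\sect{4.~Differentials at the cusps.}
We can now prove the main step.

\begin{stmt}{Proposition 5.}
If an Elkies curve $E$ is of Cartan type mod~$M$, then $j\in\Z$.
\end{stmt}

{\em Proof.}
Put $N=9M$, and suppose that a prime $q$ divides the denominator of~$j$.
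We first check that $q\nmid|\GL_2(\Z/N\Z)|$. By (\ref{vj}) we have
$q\neq3$. So $x^3-3x-1$ has a root mod~$q$. This polynomial has
discriminant~$81$ and defines the real subfield of $\Q(\zeta_9)$. Hence
$q\equiv\pm1\bmod9$, so $q\geq17$. This suffices when $M\leq13$.

If $M=l\geq17$, the Cartan subgroup is nonsplit, since for such $l$ the
rational points of $X_{\rm split}^+(l)$ are cusps or CM
points~\cite{BPR}. We now argue as in~\cite{Le1}. Over $\Q_q$ the curve
$E$ is a quadratic twist of a Tate curve. The square of an element $g$ of
the decomposition group thus has eigenvalues $1$ and $\chi_l(g)^2$ on
$E[l]$, where $\chi_l$ is the cyclotomic character. This square lies in
the nonsplit Cartan subgroup, so it is the identity. Hence $\chi_l^2=1$ on
the decomposition group, which means that $q\equiv\pm1\bmod l$. As $q$ is
odd, $q\geq2l-1>l+1$. So section~2 applies to~$q$ in all cases.

Let $R$ be the ring of Witt vectors of $k=\overline\F_q$, and fix a
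primitive $N$th root of unity $\zeta\in R$. Let $Y$ be the compactified
moduli curve of elliptic curves with an isomorphism
$\beta:(\Z/N\Z)^2\to E[N]$. It is smooth and proper over $\Z[1/N]$
\cite{KM}. The group $\GL_2(\Z/N\Z)$ acts on it by
$\beta\mapsto\beta\circ g$. This action is transitive on the cusps, and
it permutes the geometric components transitively through the
determinant. Let $\infty$ be the cusp given by the Tate curve with
parameter $t^N$ and basis $(\zeta,t)$. A regular differential has an
expansion $\eta=\sum_{n\geq1}a_n(\eta)\,t^n\,dt/t$ at~$\infty$. For $n$
prime to~$N$, put $d_n=\mat100n$, and let $T_n$ be the Hecke operator
given by the sum over isogenies of degree~$n$. It is defined over~$\Q$ and
commutes with $\GL_2(\Z/N\Z)$. We have
\begin{equation}\label{hecke}
a_m(u\eta)=\zeta^ma_m(\eta)\quad(m\geq1),\qquad\quad
a_1(T_n\eta)=a_n(d_n\eta).
\end{equation}
For the second formula, the only quotients of the Tate curve that
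contribute to~$a_1$ are those with parameter $t_1^N$, where $t_1^n=t$, and
on these the basis becomes $(\zeta,t_1^n)$.

The curve $E$ gives a rational point $P$ on the geometrically connected
curve $X=Y/U$, where $U=G'\times H$. Since $j$ is not $q$-integral, $P$
reduces to a cusp of~$X_k$. After replacing $U$ by a conjugate, we may
assume that $P$ has the same reduction as the image $c$ of~$\infty$. The
projector $e_\zeta$ is the tensor product of projectors $e_\xi$ at the
levels $9$ and~$M$. So Lemmas 2 and~3 give a representation $\sigma$,
satisfying the hypothesis of Proposition~4, such that $\tau\otimes\sigma$
is adapted to $(U,\zeta)$.

Let $J={\rm Pic}^0(Y/\Q)$, whose cotangent space is $H^0(Y_\Q,\Omega^1)$.
Let $A$ be the quotient of $J$ by the identity component of the Zariski
closure of $J(\Q)$. Then $A(\Q)$ is finite, every quotient of $J$ of rank
zero factors through~$A$, and every endomorphism of $J$ over~$\Q$ descends
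to~$A$. Let $\Lambda$ be the lattice of differentials that come from $A$
and are regular on $Y$ over $\Z_{(q)}$. It is saturated, so
$V=\Lambda\otimes k$ embeds in $H^0(Y_k,\Omega^1)$. Since $J$ has good
reduction at~$q$, the lattice is stable under $\GL_2(\Z/N\Z)$ and under
all the~$T_n$.

The space $H^0(Y_\C,\Omega^1)$ is the sum of the spaces
$\pi_{\rm fin}^{K(N)}$ over the cuspidal representations of weight~$2$.
The summand attached to a newform $h$ of trivial character comes from a
quotient of $J$ that is isogenous over~$\Q$ to a power of the abelian
variety~$A_h$. If $L(h,1)\neq0$ then $A_h(\Q)$ is finite, by the theorem
of Kolyvagin and Logachev~\cite{KoL}. So Proposition~4 shows that the
$(\tau\otimes\sigma)$-isotypic part $V'$ of $V$ is nonzero.

We claim that $a_1$ does not vanish identically on~$V'$. Suppose it does.
As $V'$ is stable under the $T_n$ and the~$d_n$, formula (\ref{hecke})
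shows that $a_n$ vanishes on $V'$ for every $n$ prime to~$N$. Take a
nonzero $\eta\in e_\zeta V'$. Each $d_m\eta$ is an eigenvector of $u$ whose
eigenvalue is a primitive $N$th root of unity. Its expansion therefore
involves only exponents prime to~$N$, and so is zero. Thus every
$d_m\eta$ vanishes on the component of $Y_k$ through~$\infty$. The $d_m$
permute the components transitively, so $\eta=0$. This contradiction
proves the claim.

Choose a copy $W\subset V'$ of $\tau\otimes\sigma$ on which $a_1\neq0$.
By (\ref{hecke}) we have $a_1=a_1\circ e_\zeta$, so $a_1$ is injective on
the line $e_\zeta W$. Since $e_\zeta W^U\neq0$, some $U$-invariant element
of $W$ has $a_1\neq0$. The order of $U$ is invertible in~$R$, so this
element lifts to a $U$-invariant $\eta\in\Lambda\otimes R$, and $\eta$ is
the pullback of a regular differential $\eta_X$ on~$X_R$. The reduction of
$\eta_X$ does not vanish at~$c$, because its pullback does not vanish
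at~$\infty$. In terms of a local parameter $z$ along the section~$c$, we
thus have $\eta_X=\sum_{n\geq1}b_nz^{n-1}dz$ with $b_n\in R$ and
$b_1\in R^*$. Now $z(P)$ is a nonzero element of $qR$, and $q>2$. So the
first term dominates in
\begin{equation}\label{integral}
\int_c^P\eta_X=\sum_{n\geq1}\frac{b_n}{n}\,z(P)^n,
\end{equation}
and this $q$-adic integral is not zero.

On the other hand, differences of cusps are torsion by the
Manin--Drinfeld theorem. Comparing $c$ with the sum of its conjugates, we
see that a positive multiple of $P-c$ is linearly equivalent to a divisor
defined over~$\Q$. The pullback of $P-c$ to $Y$ therefore maps to a
torsion point of~$A$. Since $\eta$ comes from~$A$, its $q$-adic abelian
integral over this pullback is zero. But that integral is $\deg(Y/X)$
times~(\ref{integral}), a contradiction. \hfill$\square$

\sect{5.~The integral $j$-invariants.}
Using Ljunggren's solution of the Thue equation $m^3-3mn^2-n^3=1$, Elkies
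\cite[\S4]{El} proved that $f$ takes exactly seven nonzero integral values
on $\PP^1(\Q)$, and he gave a curve for each. The table lists these
curves and their bad primes. It also gives a good prime~$r$, a model
$Y^2=g(X)$ of the reduction mod~$r$, and the trace of Frobenius~$a_r$,
which can be checked by counting points.

\begin{center}\small
$\begin{array}{c|c|c|c|c|r}
x & E & \hbox{bad primes} & r & g(X) & a_r\\ \hline
\infty & [0,0,0,-27,-42] & 2,3 & 11 & X^3+6X+2 & -2\\
-2 & [0,0,0,-162,792] & 2,3 & 17 & X^3+8X+10 & -4\\
0 & [0,0,1,-135,-604] & 3,5 & 11 & X^3+8X+4 & 2\\
-1/2 & [0,0,0,-5427,153882] & 2,3 & 11 & X^3+7X+3 & 2\\
2 & [0,0,0,-201042,34695912] & 2,3,17 & 11 & X^3+5X+9 & -2\\
-3/2 & [0,0,0,-1126035,459913278] & 2,3,19 & 17 & X^3+11X+4 & -4\\
-1/3 & [0,0,1,-1127379978,-14569799990728] & 3,97,101 & 11 & X^3+X+10 & 2
\end{array}$
\end{center}

Suppose that one of these curves is of Cartan type mod~$M$. The quotient
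of $H$ by its Cartan subgroup defines a field $\Q(\sqrt\delta)$, with
$\delta$ squarefree. We claim that $r$ is inert in this field.

The field is unramified at every good prime. This needs proof only at a
good prime $l=M$. There the image of inertia has order prime to~$l$, so it
is cyclic. Its projective order is $l\pm1>2$ \cite[\S1.11]{Se2}, so it
lies in the Cartan subgroup.

An element of the decomposition group at~$3$ maps into the Cartan subgroup
exactly when it commutes with~$\theta$, that is, when it acts on $E[2]$ by
an even permutation. By (\ref{cardano}), then, $\delta=-3\delta'$ with
$\delta'\equiv1\bmod3$. So $\delta'$ is a product of some of the numbers
$-2,-5,-17,19,97,-101$ that belong to the bad primes of the curve. For the
two curves with good reduction at~$2$ we also have $\delta'\equiv1\bmod4$,
which excludes the factors $-5$ and~$-101$. Now $-2$, $-17$ and $97$ are
squares mod~$11$, and $-2$ and $19$ are squares mod~$17$. But $-3$ is a
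square modulo neither prime. This proves the claim.

Elements of $H$ outside the Cartan subgroup have trace zero. So if
$M\neq r$ we get $M\mid a_r$, which is impossible for a prime $M\geq5$.
If $M=r$, the centralizer of $\theta$ is a nonsplit Cartan subgroup,
because $r\equiv2\bmod3$. But $E$ is ordinary at~$r$, so inertia acts with
eigenvalues $1$ and~$\chi_r$. This is impossible by the argument used for
Tate curves in section~4. Together with Lemma~1 and Proposition~5, this
proves part~(a) of the Theorem.

For $M=4$ the condition $4\mid a_r$ leaves $x=-2$ and $x=-3/2$. The right
side of (\ref{dd}) is at most $1728$ for real~$t$, which excludes
$f(-2)=419904$. On the other hand $t=-2195$ gives~$j_0$. So $\rho_2$ is
surjective exactly when $j\neq j_0$.

To finish part~(b), let $j=j_0$. Since $-1\in\Gamma_2$ for every twist, we
may take the curve in the table. Choose a basis in which $\Gamma_2$
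reduces into the group $H_0$ of section~2, and write
$M_2(\F_2)=\F_4\oplus\F_4i$. The group $\Gamma_2$ is surjective mod~$2$,
and it contains $-1$ and $\theta(1-\theta)=1+2\theta$. So its image mod~$4$
is all of~$H_0$.

Let $\mathfrak g$ be the space of $X\in M_2(\F_2)$ with $1+4X\in\Gamma_2$
mod~$8$. It contains~$1$, because $(1+2\theta)^2=-3$. A Frobenius element
$F$ at~$17$ reduces to a nonzero element of $\F_4i$, by the claim above,
and satisfies $-F^2=17+4F\equiv1+4F\bmod8$. Conjugating by $\theta$ then
gives $\mathfrak g\supset\F_4i$. Finally, $\mathfrak g$ contains an element
of nonzero trace, for otherwise $\Q(E[4])$ would contain $\Q(\zeta_8)$.
This cannot be: the abelianization of $H_0$ has order~$4$, so the maximal
abelian subfield of $\Q(E[4])$ is $\Q(\sqrt{-1},\sqrt\Delta)$, which is
ramified at~$3$. Hence $\mathfrak g=M_2(\F_2)$, and repeated squaring gives
$\Gamma_2\supset1+4M_2(\Z_2)$. This proves~(b).

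\sect{6.~The adelic image.}
By the Kronecker--Weber theorem, $\Sigma=\Gamma\cap\SL_2(\Zhat)$ is the
image of $\Gal(\Qbar/\Qab)$. Its projection $\Sigma_l$ to $\Gamma_l$ is
therefore the closed commutator subgroup of~$\Gamma_l$. It is also the
Galois group of $L_l=\Qab(E[l^\infty])$ over~$\Qab$. We claim that
\begin{equation}\label{comm}
\Sigma_l=\Gamma_l\cap\SL_2(\Z_l)\quad(l\geq3),\qquad
\Sigma_2=\Gamma_2\cap\SL_2(\Z_2)\cap\ker(\sgn).
\end{equation}
This is standard when $\Gamma_l=\GL_2(\Z_l)$. Two cases remain.

The group $\Sigma_3$ maps onto $\SL_2(\F_3)\cong G'\cap\SL_2(\Z/9\Z)$.
Commutators with the matrices $1+3^nX$ supply all of $\sll(\F_3)$ at each
level $n\geq2$, because $\SL_2(\F_3)$ acts on that module irreducibly and
nontrivially. This proves (\ref{comm}) for $l=3$. The same commutators,
taken inside~$\Sigma_3$, show that $\Sigma_3$ has the same abelianization
as $\SL_2(\F_3)$. That abelianization has order~$3$ and corresponds to
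$\Qab(\Delta^{1/3})$ \cite[\S5.3]{Se2}.

For $l=2$ and $j=j_0$, the commutators $y/\bar y$ of $i$ with
$y\in\Z_2[\omega]^*$ give all the elements of norm~$1$ in $\Z_2[\omega]$.
These supply the right side of (\ref{comm}) mod~$4$. They also supply the
first summand of $\sll(\F_2)=\F_2\oplus\F_4i$ at each level $n\geq2$.
Commutators of $\omega$ with the matrices $1+2^nyi$ supply the second
summand. This completes the proof of~(\ref{comm}).

Next we show that the fields $L_l$ are linearly disjoint over~$\Qab$.
Suppose that $L_2\cap L_3\neq\Qab$. Since $\Sigma_3$ is prosolvable, the
intersection contains $\Qab(\Delta^{1/3})$. The group $\Sigma_2$ has a
normal pro-$2$ subgroup of index~$3$, so the only cyclic cubic extension
of $\Qab$ in $L_2$ is $\Qab(E[2])$. Thus $\Qab(E[2])=\Qab(\Delta^{1/3})$.
By (\ref{cardano}), $b$ and $\Delta$ are then dependent modulo cubes in
$\Q_3^{\rm ab}$. But a noncube of $\Q_3$ remains a noncube in
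$\Q_3^{\rm ab}$, because its cube roots generate an extension with
group~$S_3$. This contradicts~(\ref{indep}), so $L_2$ and $L_3$ are
disjoint.

For $l\geq5$, the only simple quotient of $\Sigma_l$ is $\PSL_2(\F_l)$,
and this is not a composition factor of $\Sigma_{l'}$ for any $l'<l$. By
induction, $L_l$ is disjoint from the compositum of the earlier fields.

Hence $\Sigma=\prod_l\Sigma_l$. The group described in part~(c)
contains~$\Gamma$, and by (\ref{comm}) it has the same intersection with
$\SL_2(\Zhat)$. Since $\det\Gamma=\Zhat^*$, the two groups are equal. The
index of $\Gamma$ is
$$
[\SL_2(\Zhat):\Sigma]=2\cdot[\GL_2(\Z_2):\Gamma_2]\cdot27,
$$
which is $54$ for $j\neq j_0$ and $216$ for $j=j_0$. This completes the
proof of the Theorem.

\end{document}
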